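\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\title{A short construction of six higgledy-piggledy lines in $\mathrm{PG}(4,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainres}{Main Result}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{conf}[thm]{Configuration}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\pg}[2]{\mathrm{PG}(#1,#2)}
\newcommand{\vspan}[1]{\langle#1\rangle}
\newcommand{\Strong}{\mathcal{B}}
\DeclareMathOperator{\Tr}{T}
\DeclareMathOperator{\Nm}{N}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\maketitle

\begin{abstract}
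    A set of lines of $\pg{4}{q}$ is higgledy-piggledy if every solid is spanned by the points it shares with these lines.
    Denaux proved that for every prime power $q$ there is such a set of six lines, two of which intersect.

    We give a short proof of this theorem.
    The lines are written down in coordinates, starting from an irreducible cubic polynomial.
    The verification consists of one check of linear independence and the fact that a line with three points on a quadric lies on that quadric.
    The construction covers every $q$, including $q=2$, and needs neither results on blocking sets nor a computer.
\end{abstract}

{\it Keywords:} Higgledy-piggledy sets, Minimal codes, Projective spaces, Strong blocking sets.

{\it Mathematics Subject Classification:} 05B25, 51E20, 51E21, 94B05.

\section{Introduction}

This note is about placing a few lines in a projective space so that every hyperplane is spanned by its intersection with them.
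Such line sets give short minimal codes and short covering codes (see Section \ref{Sect_Codes}).
We write $\pg{n}{q}$ for the $n$-dimensional projective space over the finite field $\FF_q$, where $q$ is an arbitrary prime power.

\begin{df}
    A point set $\Strong$ of $\pg{n}{q}$ is a \emph{strong blocking set} if $\vspan{\Sigma\cap\Strong}=\Sigma$ for every hyperplane $\Sigma$.
    Lines whose union is a strong blocking set are in \emph{higgledy-piggledy arrangement}.
\end{df}

Strong blocking sets go back to Davydov, Giulietti, Marcugini and Pambianco \cite{DavydovEtAl}.
Fancsali and Sziklai \cite{FancsaliSziklai} studied those that are unions of lines, and observed that lines are in higgledy-piggledy arrangement whenever no subspace of codimension two meets them all.
The number of lines is bounded from below as follows.

\begin{thm}[{\cite[Theorem 3.12]{HegerNagy}}]
    At least $n+\lfloor\frac{n}{2}\rfloor-\lfloor\frac{n-1}{q}\rfloor$ lines are needed for a higgledy-piggledy arrangement in $\pg{n}{q}$.
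\end{thm}

In the other direction, $2n-1$ lines suffice if $q\geq2n-1$ \cite{FancsaliSziklai}, and $2n-2$ lines suffice if $n\geq3$ is odd and $q>2(n+1)/\ln2$ \cite{LiaVandeVoorde}.
In $\pg{3}{q}$ one can take three pairwise disjoint lines of a hyperbolic quadric and a fourth line that misses the quadric; see \cite[Example 9]{FancsaliSziklai} and also \cite[Theorem 3.7]{DavydovEtAl}.

For $\pg{4}{q}$, $q\geq4$, the lower bound is six.
Bartoli, Kiss, Marcugini and Pambianco \cite[Proposition 12]{BartoliEtAl} attained it with pairwise disjoint lines when $q>36086$ is coprime to $6$.
Denaux then obtained the following theorem, which has no condition on $q$ and saves one point.

\begin{mainres}[Denaux {\cite[Section 3]{Denaux}}]
    For every prime power $q$, the space $\pg{4}{q}$ contains six lines in higgledy-piggledy arrangement such that two of them intersect.
\end{mainres}

The only earlier proof we know of is the original one.
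It classifies the planes that meet four suitably placed lines, and describes their traces on a solid by means of pencils whose vertices lie on a conic.
A fifth line is chosen to miss most of these planes.
A sixth line that misses the rest exists by the theorems of Aguglia and Korchm\'aros \cite{AgugliaKorchmaros} and Giulietti \cite{Giulietti} on point sets that block the external lines of a conic.
The case $q=2$ is left to a computer.

\bigskip
We start instead from the two intersecting lines.
A plane that meets both either contains their common point or meets their span in a line, a case distinction familiar from classical Schubert calculus.
To exclude planes of the first kind, we let the other four lines project from the common point onto the example in $\pg{3}{q}$ from \cite{DavydovEtAl,FancsaliSziklai} recalled above.
This leaves one coordinate of the four lines free.
Planes of the second kind come from zeros of a binary cubic form, and the new observation is that the free coordinate can be chosen to make this form irreducible.

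Section \ref{Sect_Proof} contains the proof (Theorem \ref{Thm_Lines}), which does not rely on any of the cited results.
It also contains a computer-free proof of Denaux's companion result on planes (Corollary \ref{Crl_Planes}).
Section \ref{Sect_Codes} recalls the consequences for codes.

\section{Higgledy-piggledy sets of \texorpdfstring{$\mathrm{PG}(4,q)$}{PG(4,q)}}\label{Sect_Proof}

\begin{nt}
    For $x\in\FF_{q^2}$, put $\bar{x}:=x^q$, $\Tr(x):=x+\bar{x}$ and $\Nm(x):=x\bar{x}$.
    The trace $\Tr$ is an $\FF_q$-linear map onto $\FF_q$.
    The norm $\Nm$ is a quadratic form over $\FF_q$ that takes each value of $\FF_q^*$ exactly $q+1$ times.
\end{nt}

We first write an irreducible cubic in this notation.

\begin{lm}\label{Lm_Cubic}
    There exist $a,b\in\FF_{q^2}$ such that $\Tr(ax^2/\bar{x}+bx)\neq0$ for all $x\in\FF_{q^2}^*$.
\end{lm}
\begin{proof}
    Homogenising an irreducible cubic polynomial over $\FF_q$ gives a cubic form $C(s,t)$ whose only zero in $\FF_q\times\FF_q$ is $(0,0)$.
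    Fix $\omega\in\FF_{q^2}\setminus\FF_q$ and write $x=s+t\omega$ with $s,t\in\FF_q$.
    Substituting $t=(x-\bar{x})/(\omega-\bar{\omega})$ and $s=x-t\omega$ yields
    \[
        C(s,t)=c_0x^3+c_1x^2\bar{x}+c_2x\bar{x}^2+c_3\bar{x}^3
    \]
    for certain constants $c_j\in\FF_{q^2}$.
    Take $e$ with $\Tr(e)=1$, and put $a:=ec_0+\overline{ec_3}$ and $b:=ec_1+\overline{ec_2}$.
    As conjugate elements have the same trace, $C(s,t)=\Tr\big(e\,C(s,t)\big)=\Tr(ax^3+bx^2\bar{x})$.
    Now divide by $x\bar{x}\in\FF_q^*$.
\end{proof}

\begin{conf}\label{Conf_Lines}
    Let $a$ and $b$ be as in Lemma \ref{Lm_Cubic}.
    Choose $r\in\FF_q^*$, with $r\neq1$ unless $q=2$, and three distinct elements $\lambda_1,\lambda_2,\lambda_3\in\FF_{q^2}$ of norm $r$.
    Take $\FF_{q^2}\times\FF_{q^2}\times\FF_q$, with coordinates $(x,y,z)$, as the $\FF_q$-vector space underlying $\pg{4}{q}$.
    \begin{enumerate}
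        \item The lines $\ell_1,\dots,\ell_4$ are the images of $\FF_{q^2}$ under the injective $\FF_q$-linear maps
        \[
            v_i(x):=\big(x,\ \lambda_i\bar{x},\ \Tr(a\lambda_ix+bx)\big)\quad(i=1,2,3),\qquad v_4(x):=(x,x,0).
        \]
        \item The lines $\ell_5$ and $\ell_6$ are any two distinct lines through the point $P:=\vspan{(0,0,1)}$ in the plane $\pi$ with equation $x=0$.
    \end{enumerate}
\end{conf}

\begin{lm}\label{Lm_Independent}
    For each $x\in\FF_{q^2}^*$, the vectors $v_1(x),\dots,v_4(x)$ are linearly independent over $\FF_q$.
\end{lm}
\begin{proof}
    Suppose that $\sum_{i=1}^3\mu_iv_i(x)=\mu v_4(x)$ with $\mu_1,\mu_2,\mu_3,\mu\in\FF_q$.
    The first two coordinates give
    \[
        \sum_{i=1}^3\mu_i=\mu\qquad\text{and}\qquad\sum_{i=1}^3\mu_i\lambda_i=\mu x/\bar{x}.
    \]
    The third coordinate then reads $\mu\Tr(ax^2/\bar{x}+bx)=0$, so $\mu=0$ by Lemma \ref{Lm_Cubic}.
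    If some $\mu_i$ were non-zero, the displayed equations would place $\lambda_1,\lambda_2,\lambda_3$ on an affine line $\{u+tw:t\in\FF_q\}$, $w\neq0$.
    But $\Nm(u+tw)$ is a polynomial of degree two in $t$, so it cannot take the value $r$ three times.
\end{proof}

\begin{thm}\label{Thm_Lines}
    The six lines of Configuration \ref{Conf_Lines} are in higgledy-piggledy arrangement, and $\ell_5$ and $\ell_6$ are the only two that intersect.
    If $q\neq2$, then no plane meets all six lines.
\end{thm}
\begin{proof}
    The lines $\ell_1,\dots,\ell_4$ miss $\pi$, and they are pairwise disjoint by Lemma \ref{Lm_Independent}.
    So only $\ell_5$ and $\ell_6$ intersect.

    Let $\alpha$ be a plane that meets all six lines, and suppose first that $P\notin\alpha$.
    Then $\alpha$ meets $\ell_5$ and $\ell_6$ in distinct points, so it contains a line of $\pi$.
    Hence the $x$-coordinates of the vectors of $\alpha$ form an $\FF_q$-space of dimension at most one.
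    As $\alpha$ meets $\ell_1,\dots,\ell_4$, it therefore contains $v_1(x),\dots,v_4(x)$ for one and the same $x\neq0$.
    This contradicts Lemma \ref{Lm_Independent}.

    Thus $P\in\alpha$.
    Project from $P$ onto $\pg{3}{q}$ by deleting the coordinate $z$, and mark images with a prime.
    Then $\alpha'$ is a line that meets $\ell_1',\dots,\ell_4'$.
    The lines $\ell_i'\colon y=\lambda_i\bar{x}$, $i=1,2,3$, are pairwise disjoint and lie on the quadric
    \[
        \mathcal{Q}\colon\ \Nm(y)=r\Nm(x).
    \]
    So $\alpha'$ has three points on $\mathcal{Q}$ and is contained in $\mathcal{Q}$.
    Since $\alpha'$ also contains a point $\vspan{(x,x)}$ of $\ell_4'$, we get $r=1$ and hence $q=2$.
    This proves the last assertion.

    Finally, let $\Strong$ be the union of the six lines, and suppose that for some solid $\Sigma$ the set $\Sigma\cap\Strong$ lies in a plane $\alpha\subset\Sigma$.
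    Every line meets $\Sigma$, so $\alpha$ meets all six lines.
    By the above, $q=2$ and $P\in\alpha$.
    The line $\alpha'$ is a transversal of the pairwise disjoint lines $\ell_1',\ell_2',\ell_3'$, so it differs from each of them and spans three distinct planes with them.
    A line of $\pg{3}{2}$ lies in only three planes, so $\Sigma'$ contains $\ell_i'$ for some $i\leq3$.
    Then $\ell_i\subseteq\Sigma\cap\Strong\subseteq\alpha$, which gives the contradiction $\ell_i'=\alpha'$.
\end{proof}

This proves the Main Result.
In \cite{Denaux}, the next statement is obtained by duality for $q\geq7$ and by computer for $q\leq5$.
With the last assertion of Theorem \ref{Thm_Lines}, the duality argument applies to every $q\neq2$.

\begin{crl}[Denaux {\cite[Section 3]{Denaux}}]\label{Crl_Planes}
    For every $q$, there are six planes of $\pg{4}{q}$, two of which share a line, whose union meets each plane $\kappa$ in a set spanning $\kappa$.
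\end{crl}
\begin{proof}
    Let $q\neq2$ and apply a duality $\perp$ to Configuration \ref{Conf_Lines}.
    The planes $\ell_5^\perp$ and $\ell_6^\perp$ share the line $\pi^\perp$.
    A line $m$ meets $\ell_i^\perp$ if and only if the plane $m^\perp$ meets $\ell_i$, so no line meets all six planes $\ell_i^\perp$.
    Every plane $\kappa$ does meet all six, so the intersection points are not collinear and span $\kappa$.

    For $q=2$, join a point to the five lines of a line spread of a solid not through that point.
    The resulting five planes cover $\pg{4}{2}$.
    Add any plane that meets one of them in a line.
\end{proof}

\begin{rmk}
    A classical count, not used above, explains why a quadric and a cubic appear.
    Over an algebraically closed field, six general lines of a projective $4$-space have five transversal planes, five being the degree of the Grassmannian (cf.\ \cite{FancsaliSziklai}).
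    When two of the lines are made to intersect, two of these planes pass through the common point and three meet the span of the two lines in a line.
    For $q\neq2$, the choice of $r$ prevents a plane of the first kind from being defined over $\FF_q$, and the choice of $a$ and $b$ does the same for the second kind.
\end{rmk}

\section{Minimal codes and covering codes}\label{Sect_Codes}

The lines of Configuration \ref{Conf_Lines} cover exactly $6(q+1)-1=6q+5$ points.
They therefore provide explicit codes for two bounds of \cite{Denaux}.

\begin{df}
    A linear code is \emph{minimal} if two non-zero codewords with nested supports are always proportional.
    Let $m(k,q)$ be the least length of a minimal $q$-ary code of dimension $k$, and let $\ell_q(c,R)$ be the least length of a $q$-ary linear code of codimension $c$ and covering radius $R$.
\end{df}

\begin{crl}[Denaux {\cite[Section 5]{Denaux}}]
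    For every $q$, we have $m(5,q)\leq6q+5$ and $\ell_{q^4}(5,4)\leq6q+5$.
\end{crl}
\begin{proof}
    Let the columns of a matrix $G$ represent the points of a strong blocking set of $\pg{4}{q}$.
    Then $G$ generates a minimal $q$-ary code of dimension $5$ \cite{AlfaranoBorelloNeri,TangEtAl}.
    Over $\FF_{q^4}$, it is a parity check matrix of a code of codimension $5$ and covering radius $4$ \cite[Theorem 3.2]{DavydovEtAl}.
    Apply this to the strong blocking set of Theorem \ref{Thm_Lines}.
\end{proof}

\end{document}
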